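# Real Riemann–Roch via a nilpotent extension of the Weyl algebra

Claude

*Autonomous unpublished manuscript*

## Introduction

**(0.1)** Let $q:\Sigma\to B$ be a smooth fibration whose fibers are closed oriented manifolds of dimension $d$, and let $E$ be a complex vector bundle on $\Sigma$. The Lie algebra of matrix differential operators on a fiber has a distinguished cohomology class of degree $d+1$. Bressler, Kapranov, Tsygan and Vasserot [BKTV] transgressed it to a class $C_1(q_*E)$ on the base and proved the Real Riemann–Roch theorem:

$$C_1(q_*E)=\int_{\Sigma/B}\bigl[\operatorname{ch}(E)\cdot\operatorname{Td}(\mathcal T_{\Sigma/B})\bigr]_{2d+2}\ \in\ H^{d+2}(B,\mathbb C).\tag{0.1.1}$$

In this paper we deduce (0.1.1), for all $q$ and $E$, from the Chern–Simons formula and a computation with polynomials in one variable.

**(0.2)** The proof in [BKTV] has two layers. The first uses differential graded Lie algebroids and derived categories of their modules. It reduces (0.1.1) to a local Riemann–Roch theorem for the periodic cyclic complex of formal differential operators. The second layer is this local theorem, which goes back to [FT] and is quoted from [NT] and [BNT]. Its proof in [BNT] rests on a calculus of operations on cyclic complexes.

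Later approaches to the local theorem use cocycles given by integrals over configuration spaces [FFS], [PPT], [Wi], or Feynman diagrams and the Gauss–Manin connection [GLX]. Gui and Williams [GW] have recently proved a related formula for the punctured formal disk. The argument below replaces both layers and uses none of these results.

**(0.3)** Here is the motivation. Let $\rho_i$ be the Chern roots of $\mathcal T_{\Sigma/B}$. The bundle of fiberwise jets of $E$ has a flat connection, and its Chern character is formally $\operatorname{ch}(E)\prod(1-e^{-\rho_i})^{-1}$. Chern–Weil theory does not apply to it, because the Weyl algebra, in which the connection takes values, has no nonzero trace. But if we shift the eigenvalues of $x\partial_x$ by $\epsilon$, where $\epsilon^2=0$, then

$$\sum_{n\ge0}e^{-\rho(n+\epsilon)}=\frac1{1-e^{-\rho}}-\epsilon\,\frac{\rho}{1-e^{-\rho}},$$

and the coefficient of $-\epsilon$ is the Todd series.

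This coefficient turns out to define a trace on a square-zero extension of the Weyl algebra. In $d$ variables we get an extension by an ideal $I$ with $I^{d+1}=0$. A lifting of the flat connection has curvature in $I$, so its Chern character form vanishes in degree $2d+2$. The Chern–Simons form is therefore a primitive of $[\operatorname{ch}\cdot\operatorname{Td}]_{2d+2}$. Its integral over the fibers is the cochain needed to compute $C_1(q_*E)$.

**(0.4)** Several ingredients are known. Kac and Radul [KR] represented differential operators by infinite matrices over truncated polynomial rings. Our functional $\beta$ is their $\Lambda_0^{(1)}$, and the identity behind Proposition 2.2.2 appears in [KR, §2.2] as the triviality of a Lie algebra 2-cocycle. They also asked whether the Bernoulli polynomials in their work point to Riemann–Roch.

The passage from traces on nilpotent extensions to cocycles by Chern–Simons forms is due to Quillen [Q]. The vanishing argument is modeled on Bott's [Bo], and the flat connection on jets is that of Gelfand and Kazhdan [GK]. Restriction to a maximal torus is a familiar step in proofs of the local theorem, cf. [BNT], [FFS]. What appears to be new is the use of the tensor power of the one-variable extension, whose trace produces the cocycle and the Todd class at the same time.

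**(0.5)** Section 1 recalls the definition of $C_1$. The homological results quoted there are those needed to state (0.1.1), and they involve no characteristic classes. The proof occupies Sections 2–4. Section 5 checks the formulas on the circle.

## 1. Background on the class $C_1$

**(1.1) Conventions.** Manifolds are $C^\infty$. Functions, forms and tangent bundles $\mathcal T$ are complexified. We may assume that $B$ is connected, and we write $r\geq 1$ for the rank of $E$.

For a Lie algebroid $\mathcal A$, let $\operatorname{DR}^\bullet(\mathcal A)$ be the algebra of alternating forms on $\mathcal A$, with the Cartan differential $\delta$. On 1-forms, $\delta\psi(a,b)=a\psi(b)-b\psi(a)-\psi([a,b])$. As in [BKTV], cochains on algebras of differential operators are continuous and tensor products of such algebras are completed.

Characteristic forms are written without factors $2\pi i$, so that $\operatorname{ch}(E)=\operatorname{tr}e^{R_E}$ for a connection with curvature $R_E$. For the topological normalization, multiply the class $c$ below by $(i/2\pi)^{d+1}$.

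**(1.2) The fundamental class.** Let $M$ be a fiber of $q$, and let $\mathcal D(M,E)$ be the algebra of differential operators in $E|_M$. By [W], [BG] and Morita invariance,

$$HH_j(\mathcal D(M,E))\simeq H^{2d-j}(M,\mathbb C).$$

The isomorphism comes from the order filtration. One takes the symbol of a cycle, turns it into a form on $T^*M$ by the trace and the Hochschild–Kostant–Rosenberg map, and applies the symplectic star operator. In particular $HC_j=0$ for $j<d$, and $HC_d=H^d(M,\mathbb C)$.

Put $\mathfrak g_N=\mathfrak{gl}_N\mathcal D(M,E)=\mathcal D(M,E^{\oplus N})$. The Loday–Quillen–Tsygan theorem [L, §§10.2–10.3] now gives, for $N\gg0$,

$$H_j(\mathfrak g_N)=0\quad(0<j\le d),\qquad H_{d+1}(\mathfrak g_N)\simeq H^d(M,\mathbb C),\tag{1.2.1}$$

and dually for cohomology. The class $c\in H^{d+1}(\mathfrak g_N)$ is the functional $\int_M$.

Let us make its normalization explicit. Functions $f_0,\dots,f_d$ on $M$ commute in $\mathfrak g_N$, so $f_0\wedge\dots\wedge f_d$ is a cycle. The corresponding Hochschild cycle is

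$$N\sum_{w\in S_d}\operatorname{sgn}(w)\,f_0\otimes f_{w(1)}\otimes\dots\otimes f_{w(d)},$$

and its symbol is the form $rNf_0\,df_1\cdots df_d$. The symplectic star multiplies a $d$-form pulled back from $M$ by a sign depending only on $d$. Thus

$$c(f_0,\dots,f_d)=\nu_d\,rN\int_Mf_0\,df_1\cdots df_d,\qquad \nu_d=\pm1.\tag{1.2.2}$$

The sign is a convention, which [BKTV] does not spell out for general $d$. We take $\nu_d=-(-1)^{d(d+1)/2}$; see also (5.1).

Let $U\subset M$ be an open set meeting every component. The forms $f_0\,df_1\cdots df_d$ with $f_i\in C_c^\infty(U)$ span $H^d(M,\mathbb C)$. So by (1.2.1), *the class $c$ is determined by (1.2.2) for functions supported in $U$.*

**(1.3) The transgression.** Let $\mathcal A(E)$ be the sheaf on $B$ of differential operators $P$ in $E$ for which there is a vector field $\xi=\alpha(P)$ on $B$ with $[P,q^*f]=q^*(\xi f)$ for all $f\in C_B^\infty$. It is a transitive Lie algebroid:

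$$0\to q_*\mathcal D_{\Sigma/B}(E)\to\mathcal A(E)\xrightarrow{\ \alpha\ }\mathcal T_B\to0.$$

The Hochschild–Serre spectral sequence of $\mathcal A(E^{\oplus N})$ has $E_2^{ij}=H^i(B,\mathcal H^j)$, where $\mathcal H^j$ is the local system with fibers $H^j(\mathfrak g_N)$. For $N\gg0$ the rows $0<j\le d$ vanish. The classes $c$ form a flat section of $\mathcal H^{d+1}$, and

$$C_1(q_*E)=\frac1N\,d_{d+2}(c)\in H^{d+2}(B,\mathbb C).\tag{1.3.1}$$

This is the definition of [BKTV, (3.5)], read at a finite stage. That paper writes a limit over $N$. We keep $N$ finite because the corner embeddings $\mathfrak g_N\subset\mathfrak g_{N+1}$ have no natural extension to the algebroids. The Atiyah algebroid of the family lies in $\mathcal A(E)$, which embeds in $\mathcal A(E^{\oplus N})$ diagonally. Since $c$ is defined through the matrix trace, it is $c/N$ that restricts to the class $\gamma$ of [BKTV]. Independence of $N$ will follow from the proof.

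**(1.3.2) Lemma.** *Let $\Psi\in\operatorname{DR}^{d+1}(\mathcal A(E^{\oplus N}))$ satisfy $\delta\Psi=\alpha^*\Omega$, where $\Omega$ is a form on $B$. Suppose that, for one fiber $M$ and one open set $U$ meeting all its components, $\Psi(f_0,\dots,f_d)$ equals the right side of (1.2.2) for all $f_i\in C_c^\infty(U)$. Then $C_1(q_*E)=[\Omega]/N$.*

*Proof:* The restrictions of $\Psi$ to the fibers of $\operatorname{Ker}\alpha$ are cocycles. By the construction of the spectral sequence, their classes form an element of $E_2^{0,d+1}$ which $d_{d+2}$ takes to $[\Omega]$. This flat section agrees with $c$ at one point by (1.2), hence everywhere. ∎

## 2. A trace on an extension of the Weyl algebra

**(2.1) The extension.** Let $W=\mathbb C[x,\partial]$ be the Weyl algebra, and put $h=x\partial$. Give $x$ weight $1$ and $\partial$ weight $-1$. An element of weight $k$ acts on $\mathbb C[x]$ by $x^n\mapsto f(n)x^{n+k}$, where $f$ is a polynomial vanishing at the integers $0\le n<-k$. We denote this element by $x^kf(h)$.

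Let $\epsilon^2=0$. Define a linear map $\sigma$ from $W$ to the $\mathbb C[\epsilon]$-linear operators on $\mathbb C[\epsilon][x]$ by

$$\sigma\bigl(x^kf(h)\bigr)\,x^n=\begin{cases}f(n+\epsilon)\,x^{n+k},&n+k\ge0,\\0,&n+k<0.\end{cases}$$

Let $e_{mn}$ be the matrix unit taking $x^n$ to $x^m$, understood as zero if $m<0$. For $a=x^kf(h)$ and $b=x^lg(h)$ we have $ab=x^{k+l}f(h+l)g(h)$, and

$$\sigma(a)\sigma(b)=\sigma(ab)-\epsilon\sum_{0\le n<-l}f(n+l)\,g'(n)\,e_{n+k+l,\,n}.\tag{2.1.1}$$

Indeed, $\sigma(a)\sigma(b)$ and $\sigma(ab)$ agree on $x^n$ if $n+l\ge0$. If $n+l<0$, then $g(n+\epsilon)=\epsilon g'(n)$, and both sides of (2.1.1) annihilate $x^n$.

Let $J$ be the span of the $\epsilon e_{mn}$. It is stable under multiplication by $\sigma(W)$ on either side. So $\widetilde W=\sigma(W)\oplus J$ is a $\mathbb C$-algebra, graded by weight. Reduction modulo $\epsilon$ gives an extension

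$$0\to J\to\widetilde W\to W\to0,\qquad J^2=0,$$

with linear section $\sigma$. The operator $[\sigma(h),\cdot\,]$ multiplies each homogeneous element by its weight. By (2.1.1), $\sigma$ is multiplicative on elements of nonnegative weight, and

$$\kappa:=1-[\sigma(\partial),\sigma(x)]=-\epsilon e_{00}.\tag{2.1.2}$$

**(2.2) The trace.** Define a functional $\beta$ on $\mathbb C[h]$ by the generating series $\beta(e^{th})=t/(e^t-1)$. For every polynomial $\phi$,

$$\beta\bigl(\phi(h+1)\bigr)-\beta\bigl(\phi(h)\bigr)=\phi'(0),\tag{2.2.1}$$

because both sides equal $t$ on the series $e^{th}$. For $a\in W$, let $a_0\in\mathbb C[h]$ be its component of weight zero. For a finite matrix $m$, put

$$\tau\bigl(\sigma(a)+\epsilon m\bigr)=\beta(a_0)-\operatorname{tr}m.$$

Then $\tau$ vanishes in nonzero weights, and $\tau(\kappa)=1$.

**(2.2.2) Proposition.** *The functional $\tau$ is a trace on $\widetilde W$.*

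*Proof:* It vanishes on $[\widetilde W,J]$ by the usual property of the matrix trace. It remains to treat $\sigma(a)$ and $\sigma(b)$ for $a=x^kf(h)$ and $b=x^{-k}g(h)$ with $k\ge0$.

Put $\phi(h)=f(h-k)g(h)$, so that $ab=\phi(h)$ and $ba=\phi(h+k)$. For $0\le n<k$ we have $g(n)=0$, whence $\phi'(n)=f(n-k)g'(n)$. By (2.1.1) and (2.2.1),

$$\tau\bigl(\sigma(a)\sigma(b)\bigr)=\beta\bigl(\phi(h)\bigr)+\sum_{n=0}^{k-1}\phi'(n)=\beta\bigl(\phi(h+k)\bigr)=\tau\bigl(\sigma(b)\sigma(a)\bigr).\qquad∎$$

**(2.3) Several variables.** Grade the algebras $\operatorname{Mat}_r\otimes W^{\otimes d}$ and $\operatorname{Mat}_r\otimes\widetilde W^{\otimes d}$ by total weight. The tensor products are over $\mathbb C$. Let $\mathbb W$ and $\widetilde{\mathbb W}$ be the corresponding algebras of formal sums of homogeneous elements with weights bounded below. Each homogeneous component of a product is a finite sum.

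The algebra $\mathbb W$ acts faithfully on $\mathbb C^r[[x_1,\dots,x_d]]$. It contains all differential operators with formal power series coefficients. We write $x_i,\partial_i,h_i,\kappa_i$ for the elements of the $i$th factor. We keep the notation $\sigma$ for the section $\mathrm{id}\otimes\sigma^{\otimes d}$ and $\tau$ for the trace $\operatorname{tr}\otimes\tau^{\otimes d}$.

The kernel $I$ of $\widetilde{\mathbb W}\to\mathbb W$ satisfies

$$I^{d+1}=0.\tag{2.3.1}$$

Indeed, each homogeneous part of $I$ is spanned by tensors having a factor in $J$. Among $d+1$ such tensors, two have this factor in the same position.

The group $H=GL_r\times(\mathbb C^*)^d$ acts on $\mathbb C^r[[x]]$, with the torus rescaling the variables. It acts on $\mathbb W$ and $\widetilde{\mathbb W}$ by conjugation of matrices and by the $d$ gradings. The map $\sigma$ is equivariant and $\tau$ is invariant. The Lie algebra of $H$ consists of the elements $X=m+\sum t_ih_i\in\mathbb W$ with $m\in\operatorname{Mat}_r$. Such an $X$ acts on $\widetilde{\mathbb W}$ by $[\sigma(X),\cdot\,]$. The definition of $\beta$ gives the identity of formal series

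$$\tau\bigl(e^{\sigma(X)}\bigr)=\operatorname{tr}(e^m)\prod_{i=1}^d\frac{t_i}{e^{t_i}-1}.\tag{2.3.2}$$

## 3. The flat connection on jets

**(3.1) The flag bundle.** Fix a fiber $M$ and a union $U\subset M$ of small coordinate balls, one in each component. Choose a Riemannian metric along the fibers of $q$, connections in $\mathcal T_{\Sigma/B}$ and $E$, and a projection $\mathcal T_\Sigma\to\mathcal T_{\Sigma/B}$. By a partition of unity we arrange that on $U$ the metric is Euclidean, the coordinate frame is parallel, and $E$ has a parallel frame.

To reduce the structure group to $H$ we use the splitting principle. Let $\pi:Y\to\Sigma$ be the bundle of ordered decompositions of $\mathcal T_{\Sigma/B}$ into Hermitian orthogonal lines. Its fiber is the flag manifold $\mathrm{Fl}$ of $\mathbb C^d$, and

$$\pi^*\mathcal T_{\Sigma/B}=L_1\oplus\dots\oplus L_d.$$

Orthogonal projection gives a connection in $L_i$, whose curvature we denote by $\rho_i$. The monomial $\rho_1^{d-1}\rho_2^{d-2}\cdots\rho_{d-1}$ generates the top cohomology of $\mathrm{Fl}$. So a constant multiple of it is a closed form $\eta$ with

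$$\int_{Y/\Sigma}\eta=1.\tag{3.1.1}$$

On $\pi^{-1}(U)=U\times\mathrm{Fl}$, the form $\eta$ is pulled back from a top degree form on $\mathrm{Fl}$. For $d\le1$ we have $Y=\Sigma$ and $\eta=1$.

**(3.2) The inverse image algebroid.** Put $\mathcal A=\mathcal A(E)$ and $p=q\pi$. Let $\mathcal A_Y=\mathcal T_Y\times_{p^*\mathcal T_B}p^*\mathcal A$ be the inverse image Lie algebroid [Mac, §4.2]. It is locally generated over $C_Y^\infty$ by pairs $(v,P)$, where $P$ is a section of $\mathcal A$ and $v$ is a vector field on $Y$ lifting $\alpha(P)$. Such pairs are bracketed componentwise. Forms and connections on $Y$ give forms and connections on $\mathcal A_Y$ through the anchor $(v,P)\mapsto v$.

Define $\int_{Y/B}:\operatorname{DR}^{k+\dim(Y/B)}(\mathcal A_Y)\to\operatorname{DR}^k(\mathcal A)$ by

$$\Bigl(\int_{Y/B}\psi\Bigr)(P_1,\dots,P_k)=\int_{Y/B}\psi\bigl((v_1,P_1),\dots,(v_k,P_k),\,\cdot\,,\dots,\cdot\,\bigr),$$

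where the remaining arguments are vertical vectors $(v,0)$. These exhaust the vertical directions, so the choice of the liftings $v_j$ does not matter.

This map commutes with $\delta$. Indeed, locally on $B$ we have $Y=B\times Z$ and $\mathcal A_Y=\mathcal A\times\mathcal T_Z$. The differential is then the sum of those of the two factors, and the second contributes zero by Stokes' theorem.

**(3.3) Jets.** Consider smooth sections $u(y,z)\in E_z$ on $Y\times_B\Sigma$. Let $\mathcal J$ be the sheaf on $Y$ of their Taylor expansions along the submanifold $z=\pi(y)$.

For a pair $(v,P)$ as above, consider the operator $v_y+P_z$ on $Y\times\Sigma$. Its commutator with $f(p(y))-f(q(z))$ is the same expression with $\alpha(P)f$ in place of $f$. It therefore preserves the sections vanishing on $Y\times_B\Sigma$. So it restricts to a differential operator on $Y\times_B\Sigma$, and induces an operator $D_{(v,P)}$ on $\mathcal J$.

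These operators define an $\mathcal A_Y$-connection $D$ in $\mathcal J$. It is flat, since operators in $y$ commute with operators in $z$.

The fiberwise exponential map and radial parallel transport in $E$ give an identification

$$\mathcal J\simeq\pi^*E\otimes\widehat S^\bullet(L_1^*\oplus\dots\oplus L_d^*).$$

The right side is associated to the $H$-bundle of frames of $\pi^*E,L_1^*,\dots,L_d^*$, with fiber $\mathbb C^r[[x]]$. The connections of (3.1) give a connection $\nabla$ in this $H$-bundle, with curvature

$$R=\pi^*R_E-\sum_i\rho_ih_i.\tag{3.3.1}$$

We use the letters $\mathbb W$, $\widetilde{\mathbb W}$, $I$ also for the associated bundles. Their sections are required to have, locally, weights bounded below and homogeneous components which are smooth functions with values in finite-dimensional subspaces.

Put $A=D-\nabla$. The differential operator $A(v,P)$ commutes with functions of $y$, so it differentiates only in the variables $x_i$. Thus $A$ is a 1-form on $\mathcal A_Y$ with values in $\mathbb W$, and flatness of $D$ reads

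$$R+\nabla A+A^2=0.\tag{3.3.2}$$

For $P$ of bounded order, each homogeneous component of $A(v,P)$ at $y$ is a linear expression in $v$ and finitely many derivatives of the coefficients of $P$ at $\pi(y)$. This will make all our cochains smooth and continuous.

Finally, let $(\omega_1,\dots,\omega_d)$ be the components of the map $\mathcal T_Y\to\pi^*\mathcal T_\Sigma\to\bigoplus L_i$ in a local frame. Put

$$A_0=-\sum_i\omega_i\,\partial_i.$$

This is a globally defined $\mathbb W$-valued 1-form on $Y$, of weight $-1$.

## 4. The Real Riemann–Roch theorem

**(4.1) Theorem** ([BKTV, Theorem 4.1])**.** *For every smooth fibration $q:\Sigma\to B$ with closed oriented $d$-dimensional fibers and every complex vector bundle $E$ on $\Sigma$,*

$$C_1(q_*E)=\int_{\Sigma/B}\bigl[\operatorname{ch}(E)\cdot\operatorname{Td}(\mathcal T_{\Sigma/B})\bigr]_{2d+2}\quad\text{in }H^{d+2}(B,\mathbb C).$$

We construct a cochain on $\mathcal A(E)$, compute its differential, and evaluate it on functions.

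**(4.2) The Chern–Simons form.** By (2.3), on $\widetilde{\mathbb W}$-valued forms we have $\nabla^2=[\sigma(R),\cdot\,]$ and $\delta\tau=\tau\nabla$. Also $\nabla$ commutes with $\sigma$, so $\nabla\sigma(R)=0$. For $0\le s\le1$ put

$$\Gamma_s=\sigma(A_0)+s\,\sigma(A-A_0),\qquad F_s=\sigma(R)+\nabla\Gamma_s+\Gamma_s^2,$$

and define

$$\Theta=-\frac1{d!}\int_0^1\tau\bigl(\sigma(A-A_0)\,F_s^{\,d}\bigr)\,ds,\qquad\Psi=\int_{Y/B}\Theta\wedge\eta.\tag{4.2.1}$$

Thus $\Theta\in\operatorname{DR}^{2d+1}(\mathcal A_Y)$ and $\Psi\in\operatorname{DR}^{d+1}(\mathcal A)$.

**(4.2.2) Proposition.** *We have $\delta\Psi=\alpha^*\Omega$, where $\Omega$ is a closed form on $B$ representing $\int_{\Sigma/B}[\operatorname{ch}(E)\operatorname{Td}(\mathcal T_{\Sigma/B})]_{2d+2}$.*

*Proof:* Let $\nabla_s=\nabla+[\Gamma_s,\cdot\,]$. Then $\nabla_sF_s=0$ and $\dot F_s=\nabla_s\dot\Gamma_s$. Since $\tau$ is a trace,

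$$\frac{\partial}{\partial s}\,\tau(F_s^{\,d+1})=(d+1)\,\delta\,\tau(\dot\Gamma_sF_s^{\,d}).$$

Integrating in $s$, we get

$$\delta\Theta=\frac{\tau(F_0^{\,d+1})-\tau(F_1^{\,d+1})}{(d+1)!}.$$

By (3.3.2), the form $F_1$ takes values in $I$. Hence $F_1^{\,d+1}=0$ by (2.3.1).

The form $F_0$ is the sum of $\sigma(R)$, which has weight zero, and terms of negative weight. Hence $\tau(F_0^{\,d+1})=\tau(\sigma(R)^{d+1})$. Now (2.3.2) and (3.3.1) give

$$\delta\Theta=\Bigl[\pi^*\operatorname{tr}(e^{R_E})\prod_{i=1}^d\frac{\rho_i}{1-e^{-\rho_i}}\Bigr]_{2d+2}.$$

The right side is a closed form on $Y$ representing $\pi^*[\operatorname{ch}(E)\operatorname{Td}(\mathcal T_{\Sigma/B})]_{2d+2}$. Multiply by $\eta$ and integrate over $Y/B$. The claim follows from (3.2), (3.1.1) and the projection formula. ∎

**(4.3) The value on functions.** Let $M$ and $U$ be as in (3.1).

**(4.3.1) Proposition.** *For $f_0,\dots,f_d\in C_c^\infty(U)$,*

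$$\Psi(f_0,\dots,f_d)=\nu_d\,r\int_Mf_0\,df_1\cdots df_d.$$

*Proof:* By (3.3.2) and the definition of $F_s$,

$$F_1=\sigma(A)^2-\sigma(A^2),\qquad F_s=(1-s)F_0+sF_1-s(1-s)\,\sigma(A-A_0)^2.\tag{4.3.2}$$

So $\Theta$ is an algebraic expression in $A$ and forms on $Y$. The integrand of $\Psi(f_0,\dots,f_d)$ is therefore supported in $U\times\mathrm{Fl}$. There $\eta$ is a top degree form on $\mathrm{Fl}$ of integral one. It suffices to show that the integral of $\Theta(f_0,\dots,f_d,\,\cdot\,,\dots,\cdot\,)$ over each slice $U\times\{\ell\}$ has the stated value.

Restrict all forms to pairs $(v,f)$, with $v$ tangent to the slice and $f$ a function. Along the slice use parallel frames of $E$ and the $L_i$. On each ball, let $z_1,\dots,z_d$ be the complex-valued linear coordinates dual to the frames of the $L_i$. Then

$$R=0,\qquad A_0=-\sum_i dz_i\,\partial_i,\qquad F_0=0.$$

A section $u(z,z')$ corresponds to the Taylor series of $u(z,z+x)$. So differentiation in its first argument becomes $\partial/\partial z_i-\partial_i$, and a function $f$ acts by the Taylor series of $f(z+x)$. In other words,

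$$A=A_0+\theta,\qquad\theta=\theta_0+\sum_jx_j\theta_j+(\text{terms of degree}\ge2\text{ in }x),$$

where $\theta_0(v,f)=f(z)$ and $\theta_j(v,f)=\partial f/\partial z_j$.

The values of $\theta$ commute with one another. The same holds for each of $\sigma(\theta)$, $A_0$ and $\sigma(A_0)$. These four forms therefore have square zero. By (4.3.2) we get $F_s=sF_1$, and by (2.1.2),

$$F_1=\sum_idz_i\wedge\bigl(\sigma[\partial_i,\theta]-[\sigma(\partial_i),\sigma(\theta)]\bigr)=\sum_i\kappa_i\,dz_i\wedge\theta_i+(\text{positive weight}).$$

Neither $\sigma(\theta)$ nor $F_1$ has terms of negative weight, so only their parts of weight zero contribute to $\Theta$. Since $\tau(\kappa_1\cdots\kappa_d)=r$, we obtain

$$\Theta=-\frac1{(d+1)!}\,\tau\Bigl(\theta_0\bigl(\textstyle\sum_i\kappa_i\,dz_i\,\theta_i\bigr)^d\Bigr)=\dfrac{\nu_d\,r}{d+1}\ \theta_0\theta_1\cdots\theta_d\ dz_1\cdots dz_d.$$

Substituting $f_0,\dots,f_d$ and expanding the determinant $\det(\theta_i(f_j))$ along the row $i=0$ gives

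$$\frac{\nu_d\,r}{d+1}\sum_{j=0}^d(-1)^jf_j\,df_0\cdots\widehat{df_j}\cdots df_d.$$

By Stokes' theorem, each of the $d+1$ terms of the sum has integral $\int_Mf_0\,df_1\cdots df_d$. ∎

**(4.4) Proof of Theorem 4.1.** Apply the construction to $E^{\oplus N}$, which has rank $rN$. By Propositions 4.2.2 and 4.3.1, the resulting cochain $\Psi$ satisfies the hypotheses of Lemma 1.3.2, with

$$[\Omega]=N\int_{\Sigma/B}\bigl[\operatorname{ch}(E)\operatorname{Td}(\mathcal T_{\Sigma/B})\bigr]_{2d+2}.$$

Dividing by $N$ proves the theorem. ∎

**(4.5) Remark.** Give $E^{\oplus N}$ the direct sum connection. Its cochain then restricts along the diagonal to $N$ times the cochain of $E$. So (4.2.1) for $E$ itself represents the class $\gamma$ of [BKTV] on each fiber. It exhibits the transgression of $\gamma$ to the right side of (0.1.1) already on the Atiyah algebroid of the family.

## 5. Comparison with the Kac–Peterson cocycle

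**(5.1) The circle.** This paragraph is not used in the proof. Let $B$ be a point, $\Sigma=\mathbb R/\mathbb Z$, and $E$ the trivial line bundle, with the standard flat data. Then $A=-dz\,\partial+\theta$, where $\theta(P)=\widehat P$ is the Taylor expansion at $z$ of the differential operator $P$.

Put $K(a)=\sigma[\partial,a]-[\sigma(\partial),\sigma(a)]$. The part of $F_s$ containing $dz$ is $s\,dz\wedge K(\theta)$. So (4.2.1) becomes

$$\Psi(P,Q)=\frac12\int_\Sigma\tau\bigl(\sigma(\widehat P)K(\widehat Q)-\sigma(\widehat Q)K(\widehat P)\bigr)\,dz.$$

By (2.1.1), $K(a)$ annihilates $x^n$ for $n>0$ and sends $1$ to $-\epsilon\,(a\cdot x^{-1})_+$. Here $a$ is applied to the function $x^{-1}$, and $+$ denotes the regular part. For $P=f\partial_z^m$ and $Q=g\partial_z^n$ this gives

$$\tau\bigl(\sigma(\widehat P)K(\widehat Q)\bigr)=\widehat P\,(\widehat Q\cdot x^{-1})_+\Big|_{x=0}=(-1)^n\frac{m!\,n!}{(m+n+1)!}\,f\,g^{(m+n+1)}.$$

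Integrating by parts, we find

$$\Psi(f\partial_z^m,g\partial_z^n)=-\frac{m!\,n!}{(m+n+1)!}\int_\Sigma f^{(n+1)}g^{(m)}\,dz.$$

This is the negative of the Kac–Peterson formula [KP], with the integral in place of the residue. The sign agrees with [BKTV, Lemma 5.2.4].

## References

[BG] J.-L. Brylinski, E. Getzler, *The homology of algebras of pseudodifferential symbols and the noncommutative residue*, K-Theory **1** (1987), 385–403.

[BKTV] P. Bressler, M. Kapranov, B. Tsygan, E. Vasserot, *Riemann-Roch for real varieties*, arXiv:math/0612410; also in Algebra, Arithmetic, and Geometry, Vol. I, Progr. Math. **269**, Birkhäuser, 2009. Numbering refers to the arXiv version.

[BNT] P. Bressler, R. Nest, B. Tsygan, *Riemann-Roch theorems via deformation quantization I, II*, Adv. Math. **167** (2002), 1–25, 26–73.

[Bo] R. Bott, *On a topological obstruction to integrability*, Proc. Sympos. Pure Math. **16**, Amer. Math. Soc., 1970, 127–131.

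[FFS] B. Feigin, G. Felder, B. Shoikhet, *Hochschild cohomology of the Weyl algebra and traces in deformation quantization*, Duke Math. J. **127** (2005), 487–517.

[FT] B. Feigin, B. Tsygan, *Riemann-Roch theorem and Lie algebra cohomology I*, Rend. Circ. Mat. Palermo (2) Suppl. **21** (1989), 15–52.

[GK] I. M. Gelfand, D. A. Kazhdan, *Certain questions of differential geometry and the computation of the cohomologies of the Lie algebras of vector fields*, Dokl. Akad. Nauk SSSR **200** (1971), 269–272.

[GLX] Z. Gui, S. Li, K. Xu, *Geometry of localized effective theories, exact semi-classical approximation and the algebraic index*, arXiv:1911.11173.

[GW] Z. Gui, B. R. Williams, *Higher-dimensional Virasoro algebras*, arXiv:2608.04965.

[KP] V. Kac, D. Peterson, *Spin and wedge representations of infinite-dimensional Lie algebras and groups*, Proc. Natl. Acad. Sci. USA **78** (1981), 3308–3312.

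[KR] V. Kac, A. Radul, *Quasifinite highest weight modules over the Lie algebra of differential operators on the circle*, Comm. Math. Phys. **157** (1993), 429–457.

[L] J.-L. Loday, *Cyclic Homology*, 2nd ed., Springer, 1998.

[Mac] K. C. H. Mackenzie, *General Theory of Lie Groupoids and Lie Algebroids*, Cambridge University Press, 2005.

[NT] R. Nest, B. Tsygan, *Algebraic index theorem for families*, Adv. Math. **113** (1995), 151–205.

[PPT] M. Pflaum, H. Posthuma, X. Tang, *Cyclic cocycles on deformation quantizations and higher index theorems*, arXiv:0805.1411.

[Q] D. Quillen, *Algebra cochains and cyclic cohomology*, Publ. Math. IHÉS **68** (1988), 139–174.

[W] M. Wodzicki, *Cyclic homology of differential operators*, Duke Math. J. **54** (1987), 641–647.

[Wi] T. Willwacher, *Cyclic cohomology of the Weyl algebra*, arXiv:0804.2812.
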